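\documentclass[runningheads,letterpaper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\CLS}{\textsf{CLS}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoB}{\mathsf{PoB}}
\newcommand{\PoM}{\mathsf{PoM}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Malice, Spite and Market Power:\\ A Complexity Dichotomy for Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Complexity Dichotomy for Congestion Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
If all players of a nonatomic congestion game are selfish, an equilibrium can be found by convex programming. We determine when equilibria remain tractable if the players have several \emph{types}, for example selfish and malicious. Under a mild nondegeneracy assumption, the boundary is Rosen's classical monotonicity condition, applied recursively to groups of types. If it holds, equilibria can be approximated in polynomial time. If it fails, the problem is \CLS-hard, and it is \PPAD-complete if in addition the types influence each other asymmetrically.

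Consequently, nonatomic congestion games with malicious types are tractable for affine latency functions and \PPAD-complete for quadratic ones, for every probability of malice in $(0,1)$. We also settle the complexity of atomic splittable routing with polynomial latency functions that are common to all players. For $k$ players and degree $d$, it is polynomial if $(d-3)(k-1)\le 4$ and \PPAD-complete otherwise.

Finally, we determine the Price of Malice of malicious Bayesian congestion games with affine latency functions and identical type probabilities. This proves a conjecture of Gairing.
\end{abstract}

\section{Introduction}

\textbf{Motivation and Framework.}
The theory of congestion games rests on the assumption that all players evaluate congestion in the same way. In the nonatomic case this yields a convex potential function, and hence efficient algorithms \cite{BMW56}. Real networks also carry traffic that wants to do harm, traffic that cares about others, and traffic that is routed by a few large operators.

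Gairing \cite{Gai08} modeled the first of these by \emph{malicious Bayesian congestion games}, in which every player has a selfish and a malicious type. He asked how hard it is to find an equilibrium and how much the malicious types cost the system. He showed that pure equilibria may fail to exist and that deciding their existence is NP-complete. Mixed equilibria and equilibria of the nonatomic game always exist, so his result leaves open whether equilibrium behavior can be predicted efficiently.

The same question arises whenever there are several types of behavior, and there is one classical way to answer it positively. Rosen \cite{Ros65} looks for a weight for each type such that the weighted costs form a monotone map. Then equilibria can be found with the ellipsoid method \cite{Lue85}. This condition is sufficient, and it has no evident reason to be necessary. We show that for congestion games it essentially is.

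\head{Contribution.}
We describe the behavior of $k$ types by a finite set $\F$ of \emph{cost rules}, which say how each type perceives the loads on a resource. We call $\F$ \emph{stable} if every set of types admits weights as in Rosen's condition. Our main result (Theorem~\ref{t:main}) is the following dichotomy.
\begin{itemize}
\item If $\F$ is stable, an $\varepsilon$-equilibrium can be computed in time polynomial in the size of the game and $\log(1/\varepsilon)$.
\item If $\F$ is not stable, the problem is \CLS-hard. We only assume that each type can be deterred by its own load, directly or through the reaction of another type.
\item If moreover the influence between types is not symmetric up to a fixed factor, the problem is \PPAD-complete.
\end{itemize}
When constant and linear costs are available, \PPAD-hardness holds in acyclic networks with one source and one sink per type (Theorem~\ref{t:net}).

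To apply the dichotomy one only has to inspect $k\times k$ Jacobians. For nonatomic games with malicious types, the problem is polynomial for affine latency functions and \PPAD-complete from degree two on (Theorem~\ref{t:mal}). The same threshold holds for routing with a spiteful or an altruistic type (Corollary~\ref{c:spite}). For atomic splittable routing with $k$ players and common latency functions of degree at most $d$, the problem is polynomial if $(d-3)(k-1)\le4$ and \PPAD-complete otherwise (Theorem~\ref{t:split}):
\begin{center}
\begin{tabular}{l|cccc}
number of players & $\;2\;$ & $\;3\;$ & $\;4$ or $5\;$ & $\;\ge 6$\\ \hline
smallest hard degree\; & $8$ & $6$ & $5$ & $4$
\end{tabular}
\end{center}

Two further results concern Gairing's atomic model. Computing a mixed Bayesian Nash equilibrium is \PPAD-hard for three players and quadratic latency functions (Theorem~\ref{t:atomic}). For affine latency functions, identical type probabilities and $\Delta$ malicious players in expectation, the Price of Byzantine Anarchy is exactly $\Delta+2+\frac1{\Delta+2}$ (Theorem~\ref{t:pob}). Gairing proved the upper bound $\Delta+O(\sqrt{\Delta}+1)$ and conjectured $\Delta+O(1)$.

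\head{Related Work.}
Malicious flow in nonatomic games was studied by Karakostas and Viglas \cite{KV07} and by Babaioff et al.~\cite{BKP09}, where it is controlled by a single player. Filos-Ratsikas et al.~\cite{FHHH24} proved \PPAD-membership results for the latter model. The Price of Malice is due to Moscibroda et al.~\cite{MSW06}. Our model of spite and altruism is that of Chen and Kempe \cite{CK08}. Traffic with several classes goes back to Dafermos \cite{Daf72}.

For atomic splittable routing \cite{ORS93}, equilibria solve a convex program if the latency functions are affine or the players are identical \cite{CCS09}. Altman et al.~\cite{ABJS02} used Rosen's condition to prove uniqueness for monomials of degree below $(3k-1)/(k-1)$. In general, equilibria are not unique \cite{BFHH15}. For restricted strategy spaces see \cite{BL18,Har26}.

The closest hardness result is by Klimm and Warode \cite{KW20}. They proved \PPAD-completeness for atomic splittable and multi-class routing with \emph{player-specific} affine latency functions. There the reduction chooses how each player perceives each edge. Here the perceptions are fixed in advance, and we characterize those that lead to hardness. To our knowledge, no hardness of finding an equilibrium was known for atomic splittable games with common latency functions. For atomic games without malice, computing a mixed equilibrium is \CLS-complete \cite{BR21}, even in networks with linear latency functions \cite{APY26}.

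The algorithmic half of our dichotomy combines known ideas \cite{Ros65,Lue85,NOR10}; the new half is its converse. The separation argument in Lemma~\ref{l:gadgets} is modeled on the characterization of diagonally stable matrices by Barker et al.~\cite{BBP78}, and we use the sign-reversal description of P-matrices \cite{FP62}. Theorem~\ref{t:pob} uses the smoothness technique \cite{CK05,Rou15}.

\section{Model}

\subsection{Congestion Games with Several Types}
\label{s:model}

\textbf{Instance.}
Fix a number $k$ of types and write $[k]=\{1,\dots,k\}$. A \emph{cost rule} is a polynomial map $F:\R_{\ge0}^k\to\R^k$ with rational coefficients. Fix a finite set $\F$ of cost rules.

An \emph{$\F$-game} has a finite set $E$ of resources and a finite set of populations. Each resource $e$ has a cost $F^e$, which is a nonnegative rational combination of the rules in $\F$. Each population $u$ has a type $i(u)\in[k]$, a demand $r_u>0$, a list $S_u$ of strategies $s\subseteq E$, and a rational \emph{offset} $b_{u,s}$ for each strategy.

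In a \emph{network $\F$-game}, the resources are the edges of a directed acyclic graph and there are no offsets. There is one population for each type $i$, and its strategies are all paths from a source $s_i$ to a sink $t_i$.

\head{Load and Cost.}
A \emph{flow} $x$ splits each demand $r_u$ into amounts $x_{u,s}\ge0$. In a network game it is represented by its edge flows. The \emph{load} $x^e\in\R^k_{\ge0}$ records how much flow of each type uses $e$. The cost of a strategy is
$$
C_{u,s}(x)=b_{u,s}+\sum_{e\in s}F^e_{i(u)}(x^e).
$$

\head{Equilibria.}
A flow is an \emph{$\varepsilon$-equilibrium} if its \emph{gap} satisfies
$$
\sum_{u,s}x_{u,s}\Big(C_{u,s}(x)-\min_{s'}C_{u,s'}(x)\Big)\le\varepsilon .
$$
The \emph{equilibrium problem} asks for an $\varepsilon$-equilibrium, given a game and $\varepsilon>0$ in binary. It belongs to \PPAD. Indeed, projecting $x-C(x)$ onto the polytope of flows is a polynomial-time computable Lipschitz map, and its approximate fixed points are approximate equilibria (see \cite{EY10}).

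A flow is \emph{$\varepsilon$-well-supported} if every strategy with positive flow is within $\varepsilon$ of the minimum cost of its population. For hardness proofs we may assume this property. Given a $\theta^2$-equilibrium, take the flow on strategies more than $\theta$ above the minimum and move it to cheapest strategies. At most $\theta$ units move, so the result is $(2L+1)\theta$-well-supported, where $L$ is a Lipschitz bound for the costs.

\head{Stable, Damped and Skew Rules.}
Let $\J$ be the set of Jacobians $DF(x)$ with $F\in\F$ and $x\in\R^k_{\ge0}$.
\begin{itemize}
\item $\F$ is \emph{stable} if for every nonempty $I\subseteq[k]$ there is a nonzero $w\in\R^I_{\ge0}$ with
\begin{equation}\label{e:stable}
\sum_{i\in I}w_i\,z_i\,(Jz)_i\ge0\qquad\text{for all $J\in\J$ and all $z\in\R^k$ supported on $I$.}
\end{equation}
\item $\F$ is \emph{damped} if for every type $i$ there is $J\in\J$ such that $J_{ii}>0$, or such that $J_{jj}>0$ and $J_{ii}J_{jj}>J_{ij}J_{ji}$ for some $j\ne i$.
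\item $\F$ is \emph{skew} if for every type $i$ there are $j\neq i$ and $J,J'\in\J$ with $J_{ij}J'_{ji}\ne J'_{ij}J_{ji}$.
\end{itemize}
If \eqref{e:stable} holds for $I=[k]$ with all weights positive, then $\F$ is stable. This is the non-strict form of Rosen's condition.

\subsection{Three Kinds of Behavior}

In the following games, each resource has one latency function $f_e$, a polynomial of degree at most $d$ with nonnegative coefficients. There is one cost rule for each monomial of degree $m\in\{0,\dots,d\}$. We write $\ell=x_1+\dots+x_k$ for the total load.

\head{Malice.}
In a \emph{nonatomic malicious game}, a fraction $p$ of every population is malicious and the rest is selfish. Both parts have the same strategies, and there are no offsets. Selfish flow (type 1) minimizes its latency. Malicious flow (type 2) maximizes the marginal harm $\sum_{e\in s}x^e_1f_e'(\ell^e)$ that it does to the total latency of the selfish flow. This is the nonatomic version of the model in \cite{Gai08}. The rules are $(\ell^m,\,-m\,x_1\ell^{m-1})$.

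\head{Spite and Altruism.}
Type 1 is selfish and type 2 perceives the cost $f_e(\ell)+\alpha\ell f_e'(\ell)$. Type 2 is altruistic for $\alpha>0$ and spiteful for $\alpha<0$. The rules are $(\ell^m,\,(1+\alpha m)\ell^m)$.

\head{Atomic Splittable Routing.}
Each of $k$ players routes her demand fractionally through a network, and player $i$ minimizes $\sum_e x_i^ef_e(\ell^e)$. This function is convex in her own flow. So the Nash equilibria are the equilibria for the marginal costs, that is, for the rules
$$
F_i(x)=\ell^m+m\,x_i\,\ell^{m-1}.
$$
The gain from a deviation is at most the gap. Conversely, a short step towards cheapest paths gains an amount quadratic in a small gap. Hence the usual notion of an approximate Nash equilibrium is polynomially equivalent to ours.

\subsection{Malicious Bayesian Congestion Games}

In the atomic model of \cite{Gai08} there are $n$ players, and player $u$ is malicious with probability $p_u$. Put $\Delta=\sum_up_u$. A pure profile $\sigma$ assigns strategies $\sigma(u^s),\sigma(u^m)\in S_u$ to the selfish and the malicious type-agent of each player. The private and social costs are
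$$
\PC_u=\sum_{e\in\sigma(u^s)}f_e\Big(1+\sum_{v\ne u:\,e\in\sigma(v^s)}(1-p_v)+\sum_{v\ne u:\,e\in\sigma(v^m)}p_v\Big),
\qquad
\SC=\frac{\sum_u(1-p_u)\PC_u}{n-\Delta}.
$$
For mixed profiles we take expectations. In a \emph{Bayesian Nash equilibrium}, no $u^s$ can decrease $\PC_u$ and no $u^m$ can increase $\SC$.

Let $\OPT$ be the minimum social cost of the same game with all $p_u=0$. The \emph{Price of Byzantine Anarchy} $\PoB(\Delta)$ is the supremum of $\SC/\OPT$ over all equilibria of all games in a given class with the given $\Delta$. The \emph{Price of Malice} is $\PoM(\Delta)=\PoB(\Delta)/\PoB(0)$.

\section{Complexity of Equilibria}

This section proves the dichotomy, extends it to networks, and applies it to the games above.

\begin{theorem}\label{t:main}
Let $\F$ be a finite set of cost rules.
\begin{enumerate}
\item[(a)] If $\F$ is stable, the equilibrium problem for $\F$-games and for network $\F$-games can be solved in polynomial time.
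\item[(b)] If $\F$ is damped and not stable, the problem for $\F$-games is \CLS-hard.
\item[(c)] If $\F$ is damped, skew and not stable, the problem for $\F$-games is \PPAD-complete. This holds even if $1/\varepsilon$ and the absolute values of all numbers in the game are polynomially bounded.
\end{enumerate}
\end{theorem}

The hardness proof confines all loads to small neighborhoods of chosen points, where the game is almost linear. From the failure of stability we build a gadget whose cost to one type \emph{decreases} as that type uses it more. Together with a gadget of increasing cost and an asymmetric coupling, it lets us assemble an arbitrary matrix. We need three lemmas.

\head{The Box Problem.}
We are given a square matrix $A$, a vector $c$, radii $\rho_a>0$ and a tolerance $\eta$. A variable $a$ is \emph{$\eta$-stationary} at $\xi\in\prod_a[-\rho_a,\rho_a]$ if
$$
(A\xi+c)_a>\eta\ \Rightarrow\ \xi_a=-\rho_a
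\qquad\text{and}\qquad
(A\xi+c)_a<-\eta\ \Rightarrow\ \xi_a=\rho_a .
$$
The task is to find a point at which all variables are $\eta$-stationary. We use two known facts for radii~$1$.
\begin{itemize}
\item The problem is \PPAD-hard for constant $\eta$ and polynomially bounded entries, because it contains the computation of well-supported approximate equilibria in polymatrix games with two actions per player \cite{Rub18}.
\item For symmetric $A$ and $\eta$ in binary, it asks for an approximate KKT point of a quadratic program over a box, which is \CLS-hard \cite{FGHS24}.
\end{itemize}

\head{Linear Systems.}
A \emph{linear system} consists of variables and resources. Each variable $a$ has a type $i(a)$ and a radius $\rho_a$. Each resource $e$ has a rational weight $\omega_e>0$, a rule in $\F$, a \emph{base load} $\bar x^e\in\mathbb{Q}_{>0}^k$, and a sign $\sigma_{ea}\in\{0,\pm1\}$ for every variable. Let $J^e$ be the Jacobian of the rule at $\bar x^e$. The \emph{matrix} of the system is
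$$
A_{ab}=\sum_e\omega_e\,\sigma_{ea}\,\sigma_{eb}\,J^e_{i(a)i(b)} .
$$
Let $L_i(e)$ be the set of variables $a$ of type $i$ with $\sigma_{ea}\ne0$. The system is \emph{nested} if $\sigma_{ea}$ is constant on each $L_i(e)$ and, for each type $i$, any two sets $L_i(e)$ are disjoint or comparable by inclusion. This property is needed only for networks.

All base loads will come from a finite set that depends only on $\F$. In this section, $O(\cdot)$ hides factors that are polynomial in the size of the system and in the magnitudes of its numbers.

\begin{lemma}\label{l:linear}
The box problem for the matrix of a given linear system reduces to the equilibrium problem for $\F$-games.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. The cost of resource $e$ is its rule multiplied by $\omega_e$. Variable $a$ becomes a population of type $i(a)$ and demand $2\delta\rho_a$ with the two strategies $a^\pm=\{e:\sigma_{ea}=\pm1\}$. Write the flow on $a^\pm$ as $\delta(\rho_a\pm\xi_a)$. Since the base loads are positive, we can add populations with a single strategy so that the load on $e$ equals $\bar x^e$ when $\xi=0$. Then
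\begin{equation}\label{e:load}
x^e_i=\bar x^e_i+\delta\sum_{a:\,i(a)=i}\sigma_{ea}\xi_a .
\end{equation}
Choose offsets so that $a^+$ costs $\delta c_a$ more than $a^-$ when $\xi=0$. By Taylor's theorem, the cost difference at an arbitrary $\xi$ is
\begin{equation}\label{e:taylor}
\delta\,(A\xi+c)_a+O(\delta^2).
\end{equation}
Fix $\delta$ so that the error term is at most $\delta\eta/2$, and take a $(\delta\eta/2)$-well-supported flow. If $(A\xi+c)_a>\eta$, then $a^+$ carries no flow, so $\xi_a=-\rho_a$. The other case is symmetric.
\qed
\end{proof}

\head{Gadgets.}
A \emph{gadget} is a linear system with a distinguished set $P$ of variables of radius $1$, its \emph{ports}. The other variables are \emph{internal}. The gadget \emph{simulates} a $P\times P$ matrix $W$ if there is a constant $K$ with the following property. For all $\eta\ge0$ and all $\xi$ in the box at which the internal variables are $\eta$-stationary for $c=0$,
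$$
\|(A\xi)_P-W\xi_P\|_\infty\le K\eta .
$$
The following operations are immediate from the definition.
\begin{itemize}
\item Multiplying all weights by $\omega>0$ replaces $W$ by $\omega W$ and preserves $K$.
\item Multiplying all radii by a common factor preserves the displayed bound, now on a larger range for the ports.
\item Reversing all signs of one port negates the off-diagonal entries in its row and column of $W$.
\item If we \emph{glue} gadgets by identifying ports of equal type, their matrices $W$ add up, and so do their constants $K$.
\end{itemize}
Recall that a square matrix $B$ is a \emph{P-matrix} if $\max_a z_a(Bz)_a>0$ for all $z\neq0$. Such a matrix is invertible.

\begin{lemma}\label{l:schur}
Suppose a gadget with ports $P\cup R$ simulates $W$, where $P\cap R=\emptyset$ and $W_{RR}$ is a P-matrix. After a change of radii, the same system with ports $P$ simulates the Schur complement $W_{PP}-W_{PR}W_{RR}^{-1}W_{RP}$.
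\end{lemma}

\begin{proof}
Let $\xi^*_R=-W_{RR}^{-1}W_{RP}\,\xi_P$. Multiply all radii outside $P$ by a common factor $\rho\ge1$ such that $\xi_R^*$ lies in the box for all $\xi_P\in[-1,1]^P$.

Assume that all variables outside $P$ are $\eta$-stationary. Put $z=\xi_R-\xi^*_R$, so that $(W\xi)_R=W_{RR}z$. If $z_a>0$, then $\xi_a$ is not at its lower bound. Hence $(A\xi)_a\le\eta$ and $(W_{RR}z)_a\le(K+1)\eta$. Together with the symmetric case, this gives
$$
\max_a z_a(W_{RR}z)_a\le(K+1)\,\eta\,\|z\|_\infty .
$$
By compactness, the left side is at least $\gamma\|z\|_\infty^2$ for a constant $\gamma>0$. So $\|z\|_\infty\le(K+1)\eta/\gamma$. Finally, $(W\xi)_P$ equals the Schur complement applied to $\xi_P$, plus $W_{PR}z$.
\qed
\end{proof}

\begin{lemma}\label{l:gadgets}
Let $\F$ be damped.
\begin{enumerate}
\item[(a)] For every type, there is a gadget with one port of that type which simulates a positive number.
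\item[(b)] If $\F$ is not stable, there is a nested gadget with one port which simulates a negative number.
\item[(c)] If $\F$ is skew, then for every type there are two gadgets, each with two ports of that type, whose pairs $(W_{12},W_{21})$ are linearly independent.
\end{enumerate}
In (a) and (c), all sets $L_i(e)$ have at most one element.
\end{lemma}

\begin{proof}
Every Jacobian below is chosen to satisfy strict inequalities. By continuity, we may assume that it is taken at a point of $\mathbb{Q}^k_{>0}$.

\smallskip\noindent
\underline{Part (a)}:~
Let $J$ witness that type $i$ is damped. Use one resource with Jacobian $J$, on which the port has sign $1$. If $J_{ii}>0$, we are done. Otherwise add a variable of type $j$ with sign $1$ and eliminate it by Lemma~\ref{l:schur}. The result simulates $J_{ii}-J_{ij}J_{ji}/J_{jj}>0$.

\smallskip\noindent
\underline{Part (b)}:~
Let $I$ be a set of types for which no $w$ satisfies \eqref{e:stable}. Consider the finite sums of vectors $(z_i(Jz)_i)_{i\in I}$, where $J\in\J$ and $z$ is supported on $I$. They form a convex cone. If this cone missed the open negative orthant, a separating hyperplane would give a valid $w$. So there are $J^1,\dots,J^q\in\J$ and vectors $z^1,\dots,z^q$ supported on $I$ with
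\begin{equation}\label{e:neg}
\sum_{r=1}^q z^r_i\,(J^rz^r)_i<0\qquad\text{for all }i\in I .
\end{equation}
By continuity, we may assume that all $z_i^r$ with $i\in I$ are rational and nonzero.

We first turn \eqref{e:neg} into a statement about single variables. Choose integer vectors $m^r$ proportional to $z^r$, and let $\Pi$ be the product of all $|m_i^r|$ with $i\in I$. Put $n^r=\Pi^{\,r}m^r$ and $N=\Pi^{\,q+1}$, and write $z^r=t_rn^r$. Then $|n_i^r|$ divides $|n_i^{r+1}|$ for $r<q$, and all these numbers divide $N$.

Create $N$ variables of each type $i\in I$. For each $r$, cut them into consecutive blocks of size $|n^r_i|$. Let $T_r$ be the number of ways to choose one such block for each type in $I$. For every choice, create a resource with Jacobian $J^r$ and weight $t_r^2/T_r$. Its sign is $\operatorname{sgn}(n_i^r)$ on the chosen block of type $i$, and $0$ on all other variables. By the divisibility, this system is nested.

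A variable $a$ of type $i$ occurs in a fraction $|n_i^r|/N$ of the choices. For the all-ones vector we therefore get
$$
(A\mathbf 1)_a=\sum_r t_r^2\,\frac{n_i^r}{N}\,(J^rn^r)_i=\frac1N\sum_r z_i^r(J^rz^r)_i<0 .
$$
So there is a vector $y\ne0$ with $y_a(Ay)_a<0$ for all $a$ in its support. Choose such a $y$ with minimal support $U$; it can be taken rational. Delete the variables outside $U$, pick $v\in U$, and let $R=U\setminus\{v\}$.

To each $a\in R$, glue a gadget from (a) that simulates $D_a=-(Ay)_a/y_a>0$. Put $D_v=0$. With ports $U$, the system now simulates $W=A_{UU}+\operatorname{diag}(D)$. By the minimality of $U$, every $z\neq0$ supported on $R$ has a coordinate $a$ with $z_a\ne0$ and $z_a(Az)_a\ge0$. For this coordinate, $z_a(Wz)_a>0$. Hence $W_{RR}$ is a P-matrix.

By the choice of $D$ we have $(Wy)_R=0$. So the Schur complement on $\{v\}$ equals $(Wy)_v/y_v=(Ay)_v/y_v<0$, and Lemma~\ref{l:schur} gives the gadget. If $R$ is empty, no elimination is needed.

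\smallskip\noindent
\underline{Part (c)}:~
Let $j,J,J'$ witness that type $i$ is skew. Take ports $1,2$ of type $i$ and a variable $v$ of type $j$. One resource has Jacobian $J$ and sign $1$ on the variables $1$ and $v$. A second has Jacobian $J'$ and sign $1$ on $2$ and $v$. Glue a gadget from (a) to $v$ so that its diagonal entry becomes some $D>0$, and eliminate $v$. This gives
$$
(W_{12},W_{21})=-\tfrac1D\,(\beta,\gamma),\qquad\text{where }\beta=J_{ij}J'_{ji}\ne\gamma=J'_{ij}J_{ji}.
$$
If $\beta\ne-\gamma$, exchanging the ports gives an independent pair. If $\beta=-\gamma$, both numbers are nonzero, so $J_{ij}J_{ji}\ne0$. The same construction with $J$ in place of $J'$ then gives a nonzero multiple of $(1,1)$, which is independent of $(\beta,-\beta)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:main}]
\underline{Part (a)}:~
Take $w$ for $I=[k]$, and let $P$ be its support. For $i\in P$ and $j\in I\setminus P$, apply \eqref{e:stable} with $z_i=1$, $z_j=t$ and all other entries zero. We get $J_{ii}+tJ_{ij}\ge0$ for all real $t$, so $J_{ij}=0$. Thus the costs of the types in $P$ do not depend on the loads of the types in $I\setminus P$. We may therefore compute the flow of the types in $P$, freeze it, and continue with $I\setminus P$. There are at most $k$ rounds.

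Consider one round. Let $\X$ be the polytope of flows of the types in $P$. Let $G(x)$ be the vector of their costs, where the costs of type $i$ are multiplied by $w_i$. Integrating \eqref{e:stable} along a segment shows that $\langle G(x)-G(y),x-y\rangle\ge0$ for $x,y\in\X$.

We recall how to solve such a monotone problem \cite{Lue85,NOR10}. Fix $\theta\in(0,1)$ and run the ellipsoid method in the affine hull of $\X$. At a center outside $\X$, cut with a violated constraint. At a center $x_t\in\X$, keep the points $y$ with $\langle G(x_t),x_t-y\rangle\ge0$, and stop if this form vanishes on $\X$. After polynomially many steps, no $y\in\X$ satisfies $\langle G(x_t),x_t-y\rangle\ge\theta$ for all $t$. Otherwise a small homothetic copy of $\X$ around $y$ would have survived all cuts, contradicting the volume bound. By linear programming duality, we find a probability vector $\lambda$ with
$$
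\sum_t\lambda_t\langle G(x_t),x_t-y\rangle\le\theta\qquad\text{for all }y\in\X .
$$
The valid weights $w$ form a semialgebraic set defined over $\mathbb Q$, so we may take them to be fixed algebraic numbers. Running the method with sufficiently precise rational approximations only changes the bound to $2\theta$.

For $\hat x=\sum_t\lambda_tx_t$, monotonicity gives $\langle G(y),\hat x-y\rangle\le2\theta$ for all $y\in\X$. Applying this to $\hat x+\sqrt\theta\,(y-\hat x)$ yields
$$
\langle G(\hat x),\hat x-y\rangle\le\big(2+L\operatorname{diam}(\X)^2\big)\sqrt\theta ,
$$
where $L$ is a Lipschitz constant of $G$. The maximum of the left side over $y\in\X$ is the gap of the types in $P$, weighted by $w$. So a value of $\theta$ with polynomially many bits makes their gap at most $\varepsilon/k$.

\smallskip\noindent
\underline{Part (c)}:~
Let $(W,c,\eta)$ be an instance of the box problem with $m$ variables of radius $1$. Create $m$ ports, all of the same type as the port in Lemma~\ref{l:gadgets}(b).

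For each pair of ports $a,b$, write $(W_{ab},W_{ba})$ as a linear combination of the two pairs in Lemma~\ref{l:gadgets}(c). Glue in correspondingly scaled copies of the two gadgets, reversing one port if a coefficient is negative. Now all off-diagonal entries are correct. Correct each diagonal entry with one scaled gadget from Lemma~\ref{l:gadgets}(a) or (b).

The gadgets depend only on $\F$. So the resulting system has size polynomial in $m$, and it simulates $W$ with a constant $K$ polynomial in $m$. It is nested, because each port lies in at most one gadget of kind (b).

Extend $c$ by zero to the internal variables. If all variables are $\eta/(K+1)$-stationary, then the ports solve $(W,c,\eta)$. Lemma~\ref{l:linear} completes the reduction. If $W$, $c$ and $1/\eta$ are polynomially bounded, then so are $1/\delta$, $1/\varepsilon$ and the numbers in the game.

\smallskip\noindent
\underline{Part (b)}:~
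Take a gadget with one port that simulates $\omega$. Replace the port by two ports that both inherit its signs, and double the internal radii. The result simulates the $2\times2$ matrix with all entries equal to $\omega$. By Lemma~\ref{l:gadgets}(a) and (b), some type has such gadgets for both signs of $\omega$. Using them for the off-diagonal entries, the construction of part (c) simulates every symmetric $W$.
\qed
\end{proof}

The games in this proof have offsets and many populations of each type. We now remove both. Let $\mathbf e_i$ denote the $i$-th unit vector.

\begin{theorem}\label{t:net}
Let $\F$ be skew and not stable. Suppose that $\F$ contains the constant rule $(1,\dots,1)$ and, for each type $i$, a rule $F$ with $F_i(t\mathbf e_i)=\gamma_i t$ for some $\gamma_i>0$. Then the equilibrium problem for network $\F$-games is \PPAD-complete.
\end{theorem}

\begin{proof}
The last assumption implies that $\F$ is damped. By the proof of Theorem~\ref{t:main}(c), it suffices to reduce from the box problem for a nested linear system. We represent the variables of type $i$ by the circulations of a bipartite graph $H_i$.

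\smallskip\noindent
\underline{The graphs $H_i$}:~
Order the nonempty sets $L_i(e)$ and the singletons of variables of type $i$ by inclusion. Add a root above the maximal sets. Since the system is nested, this is a tree. Replace the link from each set $L$ to its parent by a path. The path has one unnamed arc, and one arc named $e$ for each resource with $L_i(e)=L$. Arc $e$ points towards the root if the sign of $e$ on $L$ is $+1$, and away from it otherwise. A resource with $L_i(e)=\emptyset$ gets an isolated arc. So every resource names exactly one arc.

For each variable $a$ of type $i$, add an arc $a^+$ from the root to the leaf $\{a\}$. Let $Z_a$ be the signed incidence vector of the cycle that follows $a^+$ and then climbs the tree. The vectors $Z_a$ form a basis of the circulations, and $Z_a$ has value $\sigma_{ea}$ on arc $e$.

Next, replace every arc $(u,v)$ by two arcs $(u,w)$ and $(v,w)$ with a new node $w$. The first arc keeps the old name. The second is unnamed, except that the partner of $a^+$ is called $a^-$. Circulations correspond as before, with opposite values on the two arcs. After deleting isolated nodes we obtain $H_i$. All its arcs lead from an old node to a new node.

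The \emph{base flow} $\bar x$ is $\bar x^e_i$ on arc $e$, $\delta\rho_a$ on the arcs $a^\pm$, and $1$ on unnamed arcs. Let $\beta_v$ be the total base flow on the arcs at node $v$, and let $B=\max_v\beta_v$.

\smallskip\noindent
\underline{The network}:~
Join $s_i$ to every old node of $H_i$, and join every new node of $H_i$ to $t_i$. The demand $r_i$ of type $i$ is the total base flow in $H_i$. The edge that attaches node $v$ costs type $i$ the amount $M(t-\beta_v+B)$ at load $t$, where $M$ is large. This is a nonnegative combination of the two assumed rules.

Each resource $e$ becomes a single edge $(e',e'')$, whose cost is its rule multiplied by $\omega_e$. In every $H_i$, replace the arc $(u,w)$ named $e$ by the path $u\to e'\to e''\to w$.

The network is acyclic. The only old nodes reachable from $s_i$ are those of $H_i$, and the only new nodes that reach $t_i$ are those of $H_i$. So the $s_i$--$t_i$ paths correspond bijectively to the arcs of $H_i$. In particular, there are only polynomially many paths.

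Every arc of $H_i$ contains an edge that no other path uses. On these edges we put nonnegative constant costs such that, under the base flow, all arcs of $H_i$ cost type $i$ the same, except that $a^+$ costs $\delta c_a$ more. All remaining edges have cost zero.

\smallskip\noindent
\underline{Correctness}:~
Let $x$ be $\varepsilon$-well-supported with $\varepsilon\le1$, and let $t_v$ be the flow through node $v$. Summing over the paths of type $i$, we have $\sum_sC_s(x)(x_s-\bar x_s)\le\varepsilon r_i$. The differences $t_v-\beta_v$ sum to zero, so the attaching edges contribute exactly $M\sum_v(t_v-\beta_v)^2$ to the left side. The other edges contribute $O(1)$ in absolute value, independently of $M$. Hence $|t_v-\beta_v|=O(M^{-1/2})$ for all $v$.

Correcting these imbalances along a spanning forest of $H_i$ shows that $x-\bar x$ is within $O(M^{-1/2})$ of a circulation. In particular, $x_{a^+}+x_{a^-}=2\delta\rho_a+O(M^{-1/2})$. Define
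$$
\xi_a=\rho_a\,\frac{x_{a^+}-x_{a^-}}{x_{a^+}+x_{a^-}}\in[-\rho_a,\rho_a].
$$
Only $Z_a$ uses the arcs $a^\pm$, so its coefficient in the circulation is $\delta\xi_a+O(M^{-1/2})$. Given $\delta$, choose $M$ such that $x-\bar x$ differs from $\delta\sum_a\xi_aZ_a$ by at most $\delta^2$ on every arc. Then \eqref{e:load} holds up to an error of $\delta^2$. For small $\delta$, all arcs other than the arcs $a^\pm$ carry positive flow.

Now add up the costs of the paths along the cycle $Z_a$, with the signs of $Z_a$. At each node of the cycle, one forward and one backward arc meet. So the costs of the attaching edges cancel exactly, and so does the common base cost. What remains is \eqref{e:taylor}.

If $\xi_a>-\rho_a$, all forward arcs carry flow. Each of their paths then costs at most $\varepsilon$ more than the path of any backward arc. So the sum is at most $\varepsilon h$, where $h$ is the total number of arcs. Choose $\delta$ so that the error in \eqref{e:taylor} is at most $\delta\eta/2$, and let $\varepsilon=\delta\eta/(2h)$. Then $(A\xi+c)_a\le\eta$. In the same way, $\xi_a<\rho_a$ implies $(A\xi+c)_a\ge-\eta$. So all variables are $\eta$-stationary.
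\qed
\end{proof}

We turn to the applications, beginning with large players.

\begin{theorem}\label{t:split}
Fix $k\ge2$ and $d\ge1$. Consider atomic splittable routing in acyclic networks with $k$ players and common latency functions, which are polynomials of degree at most $d$ with nonnegative coefficients. The equilibrium problem is solvable in polynomial time if $(d-3)(k-1)\le4$, and it is \PPAD-complete otherwise.
\end{theorem}

\begin{proof}
For $m\ge1$ and $\ell>0$, the rule of degree $m$ has the Jacobian
$$
J_{ij}=m\,\ell^{m-1}\Big(1+[i=j]+(m-1)\frac{x_i}{\ell}\Big).
$$
With $Z=\sum_iz_i$, the form $z^\top Jz$ is therefore a positive multiple of
$$
\|z\|_2^2+Z^2+(m-1)\,Z\sum_i\frac{x_i}{\ell}\,z_i .
$$
We determine when this is always nonnegative. It is affine in $x/\ell$, so by symmetry it suffices to consider $x=\mathbf e_1$. It is nonnegative for $Z=0$, so we may scale to $Z=1$. For a given $z_1$, it is smallest when all other entries equal $(1-z_1)/(k-1)$. Its value is then
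$$
\frac{k}{k-1}\,(z_1^2+1)+\Big(m-1-\frac2{k-1}\Big)z_1 .
$$
This is nonnegative for all $z_1$ if and only if $\big|m-1-\frac2{k-1}\big|\le\frac{2k}{k-1}$. For $m\geq1$, that means $(m-3)(k-1)\le4$.

If $(d-3)(k-1)\le4$, the rules are thus stable with all weights equal to $1$, and Theorem~\ref{t:main}(a) applies.

Otherwise there are $J\in\J$ and $z$ with $z^\top Jz<0$. The set $\J$ is invariant under renaming the players. Let $(J^r,z^r)$ be the $k$ cyclic shifts of $(J,z)$. Then $\sum_rz_i^r(J^rz^r)_i=z^\top Jz<0$ for every $i$, so no $w$ satisfies \eqref{e:stable} for $I=[k]$. The rules are skew, because $J_{ij}=J_{ji}=1$ for $m=1$, whereas $J_{ij}\ne J_{ji}$ for $m=2$ and $x_i\neq x_j$. The rules of degree $0$ and $1$ are those required in Theorem~\ref{t:net}.
\qed
\end{proof}

For $d\le3$ the weights are $1$ for every $k$, so the algorithm remains polynomial when the number of players is part of the input.

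\begin{corollary}\label{c:spite}
Fix a rational $\alpha>-1$ with $\alpha\ne0$. For networks with a selfish type and a type with parameter $\alpha$, the equilibrium problem is solvable in polynomial time for $d=1$ and \PPAD-complete for every $d\ge2$.
\end{corollary}

\begin{proof}
For degree $m\geq1$, $\ell>0$ and $I=\{1,2\}$, the form in \eqref{e:stable} is a positive multiple of $\big(w_1z_1+w_2(1+\alpha m)z_2\big)(z_1+z_2)$. For $w\ge0$, it is nonnegative exactly if $w_1=w_2(1+\alpha m)$. For $m=1$ this has a positive solution. For $m=1$ and $m=2$ together, it forces $w=0$. The pairs $(J_{12},J_{21})$ for these two degrees are positive multiples of $(1,1+\alpha)$ and $(1,1+2\alpha)$, so the rules are skew. Apply Theorems~\ref{t:main}(a) and~\ref{t:net}.
\qed
\end{proof}

\begin{theorem}\label{t:mal}
Fix a rational $p\in(0,1)$. For nonatomic malicious games with type probability $p$, the equilibrium problem is solvable in polynomial time for $d=1$ and \PPAD-complete for every $d\ge2$.
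\end{theorem}

\begin{proof}
The Jacobians of the rules of degree $1$ and $2$ are
$$
\begin{pmatrix}1&1\\-1&0\end{pmatrix}
\qquad\text{and}\qquad
2\begin{pmatrix}\ell&\ell\\-\ell-x_1\;&\;-x_1\end{pmatrix}.
$$
The first has the quadratic form $z_1^2$, so the rules are stable for $d=1$. It also shows that the rules are damped. For $d\ge2$ and $x_1>0$, the second violates \eqref{e:stable} for $I=\{2\}$, and the two matrices together show that the rules are skew. So Theorem~\ref{t:main}(c) gives hardness for games with offsets in which each population is purely selfish or purely malicious. It remains to remove these two features.

Shift the offsets within each population so that they are nonnegative for selfish populations and at most $-2$ for malicious ones. Replace a selfish offset $b$ by a new resource of constant latency $b$. Replace a malicious offset $-b$ by a new resource of latency $b\ell$, which is also the only strategy of a new selfish population of demand $1$. The marginal harm on this resource is $b$.

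Now turn every selfish population of demand $r$ into a mixed population of demand $r/(1-p)$. As in \cite{Gai08}, we collect the unwanted malicious flow on one resource $e_0$. It has latency $M\ell$, and it is the only strategy of an additional mixed population whose selfish part has demand $1$. Add the strategy $\{e_0\}$ to each formerly selfish population. Both the latency and the marginal harm on $e_0$ are at least $M$. So for large $M$, in every $1$-well-supported flow, the malicious parts of these populations use $e_0$ and their selfish parts avoid it.

Finally, turn every malicious population of demand $r$ into a mixed population of demand $r/p$, and add a strategy consisting of a resource of latency zero. Each old strategy has latency and marginal harm at least $2$. So the selfish part uses the new strategy and the malicious part avoids it. For $\varepsilon\le1$, an $\varepsilon$-well-supported flow of the new game therefore restricts to one of the original game.
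\qed
\end{proof}

In the atomic model, a direct reduction shows that one malicious player is enough.

\begin{theorem}\label{t:atomic}
Computing a mixed Bayesian Nash equilibrium of a malicious Bayesian congestion game is \PPAD-hard, even for three players and latency functions of the form $a_e\ell^2$.
\end{theorem}

\begin{proof}
We reduce from bimatrix games \cite{CDT09}. Let $A$ be the cost matrix of the row player and $B$ the payoff matrix of the column player, with entries in $[0,1]$. Let $(p_1,p_2,p_3)=(0,1,0)$. Player 1 has one strategy per row, player 2 has one per column, and player 3 has a single strategy.

For each entry $(i,j)$, create two resources that lie in strategy $i$ of player 1 and in strategy $j$ of player 2. Player 3 uses the second of them. The second has coefficient $\beta_{ij}=(B_{ij}-A_{ij}+1)/2\in[0,1]$, and the first has coefficient $\alpha_{ij}=(A_{ij}+5-5\beta_{ij})/3\ge0$.

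Let $g,h\in\{0,1\}$ indicate whether $1^s$ and $2^m$ use these resources. Per unit of coefficient, the first contributes $g+3gh$ to both $\PC_1$ and $\PC_1+\PC_3$. The second contributes $4g+5gh$ to $\PC_1$ and $1+7g+3h+7gh$ to $\PC_1+\PC_3$. So if $1^s$ plays $i$ and $2^m$ plays $j$, then
\begin{align*}
\PC_1&=3\alpha_{ij}+5\beta_{ij}+r_i=A_{ij}+5+r_i,\\
2\,\SC&=3\alpha_{ij}+7\beta_{ij}+r'_i+c_j=B_{ij}+6+r_i'+c_j,
\end{align*}
where $r_i,r_i'$ depend only on $i$ and $c_j$ depends only on $j$.

Make all $r_i$ equal by adding a private resource to each strategy of player 1. Make all $c_j$ equal by adding to each strategy of player 2 a resource shared only with player 3. The terms $r_i'$ do not affect the incentives of $2^m$. Hence, in every Bayesian Nash equilibrium, $1^s$ and $2^m$ play a Nash equilibrium of the bimatrix game.
\qed
\end{proof}

\section{Price of Malice}

It remains to measure the harm that malicious types do in the atomic model. We show that the lower bound construction of \cite{Gai08} is optimal. The upper bound keeps the malicious load on both sides of the smoothness inequality. Put
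$$
\lambda=\frac{\Delta^2+4\Delta+5}{\Delta+3}\ge1
\qquad\text{and}\qquad
\mu=\frac1{\Delta+3}.
$$

\begin{lemma}\label{l:smooth}
For all integers $x,y\ge0$ and all real $z\in[0,x+\Delta]$, we have $y(z+1)\le\lambda y^2+\mu xz$.
\end{lemma}

\begin{proof}
Both sides are affine in $z$, and the case $z=0$ is clear. For $z=x+\Delta$, the right side minus the left side, multiplied by $\Delta+3$, equals
$$
x^2-\big(\Delta(y-1)+3y\big)x+(\Delta^2+4\Delta)\,y(y-1)+5y^2-3y .
$$
This is $x^2+\Delta x$ for $y=0$ and $(x-1)(x-2)$ for $y=1$. For $y\ge2$, its minimum over all real $x$ is
$$
\Delta^2(y-1)\,\frac{3y+1}{4}+\frac52\,\Delta\,y(y-1)+\frac{11}4y^2-3y\ \ge\ 0 .
$$
\qed
\end{proof}

\begin{theorem}\label{t:pob}
For malicious Bayesian congestion games with affine latency functions and identical type probabilities,
$$
\PoB(\Delta)=\Delta+2+\frac1{\Delta+2}
\qquad\text{and}\qquad
\PoM(\Delta)=\frac25\Big(\Delta+2+\frac1{\Delta+2}\Big).
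$$
\end{theorem}

\begin{proof}
Let $s^*$ be an optimal profile of the game without malice. Fix a pure profile $\sigma$ and a resource $e$. Suppose that $x$ selfish and $m$ malicious type-agents use $e$ in $\sigma$, and that $y$ players use it in $s^*$. Let $z=(1-p)x+pm\le x+\Delta$.

A selfish type-agent on $e$ sees a load of at least $1+(1-p)(x-1)+p(m-1)=z$. One that deviates to a strategy containing $e$ sees a load of at most $z+1$. By Lemma~\ref{l:smooth} and $\lambda\ge1$,
$$
y\,f_e(z+1)\le\lambda\,y\,f_e(y)+\mu\,x\,f_e(z).
$$
Summing over all resources gives
$$
\sum_u\PC_u(\sigma_{-u^s},s_u^*)\le\lambda\,n\,\OPT+\mu\sum_u\PC_u(\sigma).
$$
Take expectations in a Bayesian Nash equilibrium. The left side is then at least $\sum_u\PC_u=n\,\SC$. Hence
$$
\frac{\SC}{\OPT}\le\frac{\lambda}{1-\mu}=\Delta+2+\frac1{\Delta+2}.
$$

For the lower bound, the proof of Theorem~5 in \cite{Gai08} gives, for every $n\ge3$, a game with linear latency functions and an equilibrium with
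$$
\frac{\SC}{\OPT}=2(1-p)+\frac{(1+(n-1)p)^2}{2+(n-2)p}.
$$
With $p=\Delta/n$ and $n\to\infty$, this tends to $2+\frac{(\Delta+1)^2}{\Delta+2}=\Delta+2+\frac1{\Delta+2}$. In particular $\PoB(0)=\frac52$, which gives the formula for $\PoM$.
\qed
\end{proof}

\section{Conclusion and Open Problems}

For damped cost rules, equilibria of congestion games with several types can be approximated in polynomial time exactly when the rules are stable, unless all of \CLS\ is tractable. This gave the exact degree at which malice, spite, altruism and market power make the problem \PPAD-complete. The following questions remain.

\begin{itemize}
\item For damped rules that are neither stable nor skew, the problem is \CLS-hard and lies in \PPAD. What is its exact complexity?
\item In Theorem~\ref{t:net} each type has its own source and sink. Does the threshold of Theorem~\ref{t:split} change if all players share one source and one sink?
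\item Theorem~\ref{t:net} does not cover the malicious type, which perceives no cost on a resource that it uses alone. Does Theorem~\ref{t:mal} hold in networks, and for the single malicious player of \cite{BKP09}?
\item Our \PPAD-hardness proofs need inverse polynomial precision. Are the problems still hard for a constant relative error?
\end{itemize}

\end{document}
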